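# On the Exact Extent of Multiple Robustness for Proximal Dynamic Treatment Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Proximal causal inference uses proxies of unmeasured confounders to evaluate and optimize dynamic treatment regimes. With $K$ stages, the estimator of Gao, Bai & Cui (2025) is valid under a union of $K+1$ models and relies on a lagged proxy orthogonality assumption. This article determines how much robustness can be guaranteed. We show that: (i) the orthogonality assumption can be dropped; (ii) a single, locally efficient estimator is uniformly asymptotically normal under a union of $2^K$ models, which includes the earlier $K+1$ and requires only one correct working model at each stage; (iii) both counts are sharp, since no estimator can be guaranteed to tolerate two wrong models at one stage, and $K+1$ cannot be exceeded with the earlier working models alone; (iv) stagewise robustness extends to data-adaptive fits and to learned optimal regimes.

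# 1 Introduction

A dynamic treatment regime (DTR) prescribes a treatment at each of $K$ stages from the history observed so far (Robins 1986, Murphy 2003). Learning a DTR from observational data usually requires sequential randomization, which fails when some confounders are unmeasured. Proximal causal inference replaces that requirement by assumptions on two kinds of proxies, and identifies causal effects through outcome and treatment bridge functions (Miao et al. 2018, Cui et al. 2024, Tchetgen Tchetgen et al. 2024). Bridge functions solve integral equations and are hard to model, so robustness to misspecification is especially valuable here.

Ying et al. (2023) give a longitudinal estimator that is valid when all outcome bridge models, or all treatment bridge models, are correct. Zhang & Tchetgen Tchetgen (2026) identify optimal DTRs. The closest work to ours is Gao et al. (2025). Under an additional orthogonality assumption, their estimator is consistent and asymptotically normal if, for some $j\in\{0,\dots,K\}$, the first $j$ treatment models and the last $K-j$ outcome models are correct. The triply and quadruply robust proximal mediation estimators of Dukes et al. (2023) and Bai et al. (2026) are of the same type. Meza & Singh (2021) study rates for the underlying nested inverse problems.

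More is known under sequential randomization. There it suffices that, at each stage, either the propensity score or the outcome regression be correctly modelled. This is called $2^K$-robustness or sequential double robustness (Tchetgen Tchetgen 2009, Molina et al. 2017, Rotnitzky et al. 2017, Luedtke et al. 2017). Those constructions fit each regression to a pseudo-outcome weighted by the later inverse propensity scores. They do not carry over directly, because a proximal treatment bridge need not factor into stagewise weights. To our knowledge, no proximal estimator with this property has been given.

In this article, we construct one and prove that it has the largest possible guarantee. Our contributions are as follows.

First, we derive an exact bias formula with one product of errors per stage. It removes the orthogonality assumption from all $K+1$ identification formulas of Gao et al. (2025).

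Second, we obtain a $2^K$-robust estimator. We keep the idea of debiasing every backward step from the works just cited. The new ingredient is to apply treatment bridges to the *instruments* that are used to fit the outcome bridges. The resulting union model contains that of Gao et al. (2025), and the influence function is unchanged when all models are correct. A finite-sample version covers arbitrary function classes.

Third, we prove two converses. Stagewise double robustness cannot be improved in general. Moreover, with only the working models of Gao et al. (2025), no configuration of correct models can be added to theirs. Some extension of those models is therefore necessary. The proof combines the mixture argument of Robins & Ritov (1997) with an explicit pair of proximal models.

Section 2 gives the framework, Section 3 the identification results, and Section 4 the estimators and converses. Section 5 treats estimated optimal regimes, and Section 6 concludes. All proofs are in the Appendix.

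# 2 Preliminaries

## 2.1 Notations

We observe $n$ i.i.d. copies of $O=(Y_0,(W_k,Z_k,A_k,Y_k)_{k=1}^K)$. Here $A_k\in\{0,1\}$ is a treatment and $Y_k$ an outcome. The variables $Z_k$ and $W_k$ are treatment- and outcome-inducing proxies of an unmeasured $U_{k-1}$. Bars denote histories, and
$$X_k=(\bar Y_{k-1},\bar A_{k-1}),\quad S_k=(X_k,\bar W_k),\quad T_k=(X_k,A_k,\bar Z_k),\quad L_k=(X_k,\bar U_{k-1}),$$
with $T_0=\emptyset$. For a function $f(S_k,a)$ we write
$$f=f(S_k,A_k),\qquad f^+=f(S_k,0)+f(S_k,1).$$
The empirical mean is $\mathbb P_n$. The expectation $\mathbb E$ holds estimated functions fixed.

A *payoff* is a function $\phi(\bar y_K,\bar a_K)$. Its value is
$$V(\phi)=\sum_{\bar a_K}\mathbb E\,\phi\{\bar Y_K(\bar a_K),\bar a_K\},$$
where $\bar Y_K(\bar a_K)$ denotes the potential outcomes. For a regime $d=(d_1,\dots,d_K)$, put $I_d=\prod_k I\{a_k=d_k(x_k)\}$ and $\phi_d=y_KI_d$. Then $V(d):=V(\phi_d)$ is the mean final outcome under $d$.

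The counterfactual payoff from stage $k$ onward is
$$F_k(a)=\sum_{\bar a_K:\ \bar a_k=(\bar A_{k-1},a)}\phi\{\bar Y_K(\bar a_K),\bar a_K\}.$$
We again write $F_k=F_k(A_k)$ and $F_k^+=F_k(0)+F_k(1)$, and we set $F_{K+1}^+=\phi(\bar Y_K,\bar A_K)$. Then
$$F_k=F_{k+1}^+,\qquad V(\phi)=\mathbb EF_1^+. \tag{1}$$
All payoffs, instruments and bridge functions are assumed square integrable.

## 2.2 Longitudinal Proximal Causal Inference

We assume consistency and the following parts of the framework of Gao et al. (2025).

*Assumption* 1 (Proximal Structure). For every $k$ and $\bar a_K$,
$$\{Y_k(\bar a_k),\dots,Y_K(\bar a_K),\bar W_k\}\perp\!\!\!\perp\{A_k,\bar Z_k\}\mid \bar U_{k-1},\bar Y_{k-1},\bar A_{k-1}=\bar a_{k-1}.$$

*Assumption* 2 (Positivity). For every $k$ and $a$, $\pi_k(a):=P(A_k=a\mid L_k)>0$ almost surely.

Let $v$ range over integrable functions of $(L_k,A_k)$. Stage $k$ is *$Z$-complete* if $\mathbb E(v\mid T_k)=0$ implies $v=0$. It is *$W$-complete* if $\mathbb E(v\mid S_k,A_k)=0$ implies $v=0$. These are the usual completeness conditions within strata of $(X_k,A_k)$. If $\pi_k$ is bounded away from zero, our proofs need them only for square-integrable $v$.

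## 2.3 Bridge Functions

**Definition 1.** A function $h(S_k,a)$ is a *stage-$k$ outcome bridge* for $\phi$ if
$$\mathbb E(h-F_k\mid T_k)=0. \tag{2}$$
A function $q(T_k)$ is a *stage-$k$ treatment bridge for* $g(T_{k-1})$ if
$$\mathbb E\{I(A_k=a)\,q\mid S_k\}=\mathbb E(g\mid S_k),\qquad a=0,1. \tag{3}$$

Neither definition presupposes a bridge at another stage.

Gao et al. (2025) use two nested systems. The first is a chain $q_0=1,q_1,q_2,\dots$ in which $q_k$ is a stage-$k$ bridge for $q_{k-1}$. We call its members *cumulative* bridges. The second consists of density-valued functions $h_{Kk}$, which enter the value through
$$h_k^\phi(S_k,a_k)=\sum_{a_{k+1},\dots,a_K}\int\phi(\bar y_K,\bar a_K)\,h_{Kk}(\bar y_K,\bar W_k,\bar a_K)\prod_{j=k}^Kd\mu_j(y_j). \tag{4}$$
Here $(\bar y_{k-1},\bar a_{k-1})=X_k$, and $\mu_j$ is a dominating measure. Multiplying their integral equations by $\phi$ and integrating gives
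$$\mathbb E(h_{k+1}^{\phi+}-h_k^\phi\mid T_k)=0,\qquad h_{K+1}^{\phi+}:=\phi(\bar Y_K,\bar A_K). \tag{5}$$

Their model $\mathcal M_j$ has three requirements:

- the models for $q_1,\dots,q_j$ are correct, and stages $1,\dots,j$ are $W$-complete;
- the models for $h_{K,j+1},\dots,h_{KK}$ are correct, and stages $j+1,\dots,K$ are $Z$-complete;
- lagged proxy orthogonality holds:
$$W_{j+1}\perp\!\!\!\perp\bar Z_j\mid\bar U_{j-1},\bar Y_{j-1},\bar A_j. \tag{6}$$

Their Theorem 4.2 gives consistency and asymptotic normality on $\bigcup_{j=0}^K\mathcal M_j$.

# 3 Proximal Identification

For functions $g(T_{k-1})$, $q(T_k)$ and $f(S_k,a)$, define
$$B_k(g,q,f)=\mathbb E\{g\,(f^+-F_k^+)-q\,(f-F_k)\}.$$

**Lemma 3.1.** *Under Assumptions 1 and 2,*
$$B_k(g,q,f)=\sum_{a=0}^1\mathbb E(D_a\Delta_a),$$
*where $D_a=\mathbb E\{g-I(A_k=a)q\mid L_k\}$ and $\Delta_a=\mathbb E\{f(S_k,a)-F_k(a)\mid L_k\}$. Moreover:*

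*(a) if stage $k$ is $Z$-complete and $f$ is an outcome bridge, then $\Delta_0=\Delta_1=0$;*

*(b) if stage $k$ is $W$-complete and $q$ is a treatment bridge for $g$, then $D_0=D_1=0$.*

**Theorem 3.1.** *Suppose Assumptions 1 and 2 hold, and fix $i\in\{0,\dots,K\}$. For arbitrary $g_k(T_k)$, $k\ge i$, and $f_k(S_k,a)$, $k>i$, with $f_{K+1}^+=\phi(\bar Y_K,\bar A_K)$,*
$$\mathbb E\Big\{g_if_{i+1}^++\sum_{k>i}g_k(f_{k+1}^+-f_k)\Big\}=\mathbb E(g_iF_{i+1}^+)+\sum_{k>i}B_k(g_{k-1},g_k,f_k). \tag{7}$$
*In particular, the left side equals $\mathbb E(g_iF_{i+1}^+)$ if, at each stage $k>i$, the hypothesis of Lemma 3.1(a) or of Lemma 3.1(b) holds.*

With $i=0$ and $g_0=1$, the theorem identifies $V(\phi)$ in $2^K$ ways. With $i\ge1$, it identifies $\mathbb E(g_iF_i)$. This is the moment needed to fit the stage-$i$ outcome bridge with instrument $g_i$.

**Corollary 3.1.** *Suppose Assumptions 1 and 2 hold, stages $k>j$ are $Z$-complete, and (5) holds for $k>j$. Then $h_k^\phi$ is an outcome bridge for every $k>j$. If also stages $k\le j$ are $W$-complete and $q_1,\dots,q_j$ are cumulative bridges, then*
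$$V(\phi)=\mathbb E(q_j\,h_{j+1}^{\phi+}).$$

**Remark 1.** Indicator payoffs give Theorem 3.2 of Gao et al. (2025) without (6). That condition does not follow from the others. Appending one independent coin to each of $Z_j,U_j,W_{j+1},Z_{j+1}$ violates it and preserves all the hypotheses above.

# 4 Multiply Robust Estimation and Its Limits

## 4.1 A $2^K$-Robust and Locally Efficient Estimator

Let $\Phi$ be a set of payoffs containing $\phi_d$ for the regimes of interest. The *stage-$k$ outcome model* is a family $h_k^\phi(S_k,a;\beta_k)$, $\phi\in\Phi$, with $\beta_k\in\mathbb R^{p_k}$. It may be induced by (4), or specified directly when only one regime is of interest. Put
$$\rho_k^\phi=h_{k+1}^{\phi+}-h_k^\phi.$$
To fit $\beta_i$, choose instruments $m_i(T_i)\in\mathbb R^{p_i}$ and payoffs $\phi_{i1},\dots,\phi_{ip_i}\in\Phi$. Let $\rho_k^{(i)}$ be the vector with entries $\rho_k^{\phi_{ir}}$.

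We start a chain of treatment bridges from each instrument. Set $p_0=1$, $m_0=1$ and $q_{ii}=m_i$. For $k>i$, let $q_{ik}(T_k;\gamma_{ik})\in\mathbb R^{p_i}$ be a model for a stage-$k$ bridge for $q_{i,k-1}$. It may also involve earlier parameters of its chain. The models $q_{0k},\dots,q_{k-1,k}$ together form the *stage-$k$ treatment model*. The chain $i=0$ consists of the cumulative bridges.

The estimator has three steps.

1. For each $i$ and for $k=i+1,\dots,K$, choose a $\dim(\gamma_{ik})\times p_i$ matrix of instruments $b_{ik}(S_k,a)$ and solve for $\gamma_{ik}$:
$$\mathbb P_n\big(b_{ik}\,q_{ik}-b_{ik}^+\,q_{i,k-1}\big)=0. \tag{8}$$
2. For $i=K,\dots,1$, solve for $\beta_i$, with $\odot$ denoting the componentwise product:
$$\mathbb P_n\Big\{m_i\odot\rho_i^{(i)}+\sum_{k>i}q_{ik}\odot\rho_k^{(i)}\Big\}=0. \tag{9}$$
3. With $\eta=(\gamma,\beta)$, report
$$\hat V(d)=\mathbb P_n\varphi_d(\hat\eta),\qquad\varphi_d(\eta)=h_1^{\phi_d+}+\sum_{k=1}^Kq_{0k}\,\rho_k^{\phi_d}. \tag{10}$$

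In each equation, previously fitted parameters are held at their estimates. If an equation has no root, we minimize the Euclidean norm of its left side. Formula (10) is that of Gao et al. (2025). The difference lies in the sum in (9), and taking $q_{ik}\equiv0$ for $1\le i<k$ recovers their backward fit.

Stack (8) and (9), in the order in which they are solved, as $\Psi=(\Psi_b)_b$, with parameter blocks $\eta_b$. For a class $\mathcal P$ of laws we impose the usual regularity conditions, with uniform constants.

*Condition* 1.

1. Each $\eta_b$ ranges over a compact convex set. The functions $\Psi$ and $\varphi_d$ are twice continuously differentiable in $\eta$. They and their first two derivatives are bounded by some $G(O)$ with $\sup_{\mathcal P}\mathbb EG^3<\infty$.
2. There is $c>0$ such that, for each $P\in\mathcal P$, $\mathbb E\Psi$ has a root $\eta^*=\eta^*(P)$ at distance at least $c$ from the boundary, and
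$$\|\mathbb E\Psi_b(\eta_b,\eta_{<b}^*)\|\ge c\|\eta_b-\eta_b^*\|\quad\text{for all }b\text{ and }\eta_b.$$

For a single law, part 2 says that each block has a unique interior root with nonsingular Jacobian.

The stage-$k$ outcome model is *correct* if stage $k$ is $Z$-complete and one value of $\beta_k$ gives (2) for all $\phi\in\Phi$. The model $q_{ik}$ is *correct* if stage $k$ is $W$-complete and, with earlier parameters at their limits, it contains a bridge for $q_{i,k-1}$. The stage-$k$ treatment model is correct if all its components are. For $\mathcal O\subseteq\{1,\dots,K\}$, define:

$\mathcal M_{\mathcal O}$: Assumptions 1 and 2 hold. For $k\in\mathcal O$, the stage-$k$ outcome model is correct. For $k\notin\mathcal O$, the models $q_{ik}$ with $i\in\mathcal O\cup\{0\}$ and $i<k$ are correct.

The union of these $2^K$ models contains every law at which each stage has a correct outcome model or a correct treatment model. For $\mathcal O=\{j+1,\dots,K\}$, only the chain $i=0$ is restricted. By Corollary 3.1, $\mathcal M_{\mathcal O}$ then contains $\mathcal M_j$, and it does not require (6). The other $2^K-K-1$ models are new.

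**Theorem 4.1.** *Let $\mathcal P\subseteq\bigcup_{\mathcal O}\mathcal M_{\mathcal O}$ satisfy Condition 1. Put $J=\mathbb E\,\partial_\eta\Psi(\eta^*)$ and*
$$\psi_d=\varphi_d(\eta^*)-V(d)-\mathbb E\{\partial_\eta\varphi_d(\eta^*)\}J^{-1}\Psi(\eta^*).$$

*(a) We have $\mathbb E\psi_d=0$ and, uniformly over $\mathcal P$,*
$$\hat V(d)-V(d)=\mathbb P_n\psi_d+O_p(n^{-1}).$$

*(b) If $\inf_{\mathcal P}\mathbb E\psi_d^2>0$, then $\sqrt n\{\hat V(d)-V(d)\}/\hat\sigma$ converges to $\mathcal N(0,1)$ uniformly over $\mathcal P$. Here $\hat\sigma^2$ is the plug-in estimator of $\mathbb E\psi_d^2$.*

*(c) If all outcome models and $q_{01},\dots,q_{0K}$ are correct, then $\psi_d=\varphi_d(\eta^*)-V(d)$, whether or not the other chains are correct.*

The function in (c) is the influence function in Theorem 4.1 of Gao et al. (2025). Hence $\hat V(d)$ is efficient wherever that theorem establishes efficiency, namely under uniqueness of the bridges and their Assumption H.1.

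**Remark 2.** One model per stage can serve all chains. If $W_k=Z_k=U_{k-1}$ for all $k$, then $g/\pi_k(A_k)$ is a bridge for every $g$. The stage-$k$ treatment model is then a propensity model, and we recover the known $2^K$-robustness under sequential randomization.

With hidden confounders and categorical proxies, let $r_k$ solve
$$\mathbb E\{I(A_k=a)\,r_k(\bar z',T_k)\mid S_k\}=P(\bar Z_{k-1}=\bar z'\mid S_k)\quad\text{for all }\bar z',a.$$
Then $\sum_{\bar z'}r_k(\bar z',T_k)\,g(X_{k-1},A_{k-1},\bar z')$ is a bridge for every $g$. This equation involves no bridge from another stage. Parameters may be shared across chains, since the proof uses (8) only to ensure that a correct model converges to a bridge. Schott (2026) extends bridge functions for a related purpose, the identification of interventional laws that retain the proxies.

## 4.2 Data-Adaptive Estimation

The same construction gives a finite-sample bound that does not require Condition 1. Fix a payoff $\phi$. Let $\mathcal G_k$ be a normed space of functions of $T_k$ whose unit ball $\mathbb B_k$ is bounded in $L_2$, with $\mathcal G_0=\mathbb R$. Let $\hat R_k:\mathcal G_{k-1}\to\mathcal G_k$ be estimated linear maps. Let $\mathcal H_k$ be any class of functions $f(S_k,a)$, with $\mathcal H_0=\{0\}$ and with $\mathcal H_{K+1}$ containing only the function with $f^+=\phi$.

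For $i=K,\dots,1$, let $\hat h_i$ minimize over $f\in\mathcal H_i$ the criterion
$$Q_i(f)=\sup_{g\in\mathbb B_i}\Big|\mathbb P_n\Big\{g(\hat h_{i+1}^+-f)+\sum_{k>i}(\hat R_k\cdots\hat R_{i+1}g)(\hat h_{k+1}^+-\hat h_k)\Big\}\Big|.$$
This is a debiased form of an adversarial moment criterion (cf. Dikkala et al. 2020, Meza & Singh 2021). Put
$$\hat\varphi=\hat h_1^++\sum_{k=1}^K(\hat R_k\cdots\hat R_11)(\hat h_{k+1}^+-\hat h_k).$$
Define the approximation errors and the empirical process term
$$e_k(f)=\sup_{g\in\mathbb B_k}|\mathbb E\{g(f-F_k)\}|,\qquad\alpha_k=\inf_{f\in\mathcal H_k}e_k(f),$$
$$\kappa_n=\max_{0\le k\le K}\ \sup_{g\in\mathbb B_k,\ f\in\mathcal H_k,\ \tilde f\in\mathcal H_{k+1}}|(\mathbb P_n-\mathbb E)\{g(\tilde f^+-f)\}|.$$

**Theorem 4.2.** *Suppose Assumptions 1 and 2 hold and every stage is $W$-complete. Suppose there are linear maps $R_k:\mathcal G_{k-1}\to\mathcal G_k$ such that $R_kg$ is a stage-$k$ bridge for $g$. Assume $\|R_k\|,\|\hat R_k\|\le\Lambda$, and put $\delta_k=\|\hat R_k-R_k\|$. Then, with $C$ depending only on $K$ and $\Lambda$,*
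$$|\mathbb E\hat\varphi-V(\phi)|\le C\sum_{k=1}^K\delta_k(\alpha_k+\kappa_n),\qquad|\mathbb P_n\hat\varphi-V(\phi)|\le C\Big(\kappa_n+\sum_{k=1}^K\delta_k\alpha_k\Big).$$

No term $\delta_j\alpha_k$ with $j\ne k$ appears. If $\kappa_n=O_p(n^{-1/2})$, the estimator is $\sqrt n$-consistent whenever $\delta_k\alpha_k=O_p(n^{-1/2})$ at each stage separately. Outcome bridges need not exist, and no bridge needs to be unique. The recursion in the proof parallels that of Luedtke et al. (2017) under sequential randomization.

## 4.3 The Limits of Multiple Robustness

Consider $K$ outcome models and $K$ treatment models. The treatment models are either the *stagewise* models of Section 4.1 or the *cumulative* models of Gao et al. (2025). A set of cumulative models is correct if they contain the corresponding members of one chain $q_1,q_2,\dots$ and their stages are $W$-complete.

A *configuration* is a subset of the $2K$ models. Call it *attainable* if the following holds for every regime and every choice of working models. On each class that satisfies Assumptions 1 and 2 and Condition 1, and on which the models in the subset are correct, $V(d)$ has a uniformly consistent estimator.

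**Theorem 4.3.** *Let $1\le t\le l\le K$, and let $d$ be the regime that always treats. There are a class $\mathcal P_{tl}$, outcome models of the form (4), and cumulative treatment models, each with at most one parameter, such that:*

*(a) Assumptions 1 and 2 and Condition 1 hold, $\pi_k\ge1/4$, every stage is $Z$- and $W$-complete, and bounded bridges of both kinds exist at all stages;*

*(b) all models are correct throughout $\mathcal P_{tl}$, except the stage-$t$ treatment model and the stage-$l$ outcome model;*

*(c) for every $n$ and every estimator $\tilde V$,*
$$\sup_{P\in\mathcal P_{tl}}P\{|\tilde V-V(d)|\ge5/64\}\ge1/2.$$

*When $t=l$, the same holds with stagewise treatment models.*

**Corollary 4.1.**

1. *With stagewise treatment models, a configuration is attainable if and only if it contains at least one model from each stage.*
2. *With cumulative treatment models, a configuration is attainable if and only if, for some $j$, it contains the first $j$ treatment models and the last $K-j$ outcome models.*

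The single estimator (10) thus covers every attainable configuration. Of the $4^K$ configurations, $3^K$ are attainable with stagewise models and $(K+2)2^{K-1}$ with cumulative models.

Part 2 reflects a feature of proxies. Under sequential randomization, a cumulative weight determines each earlier propensity score by pointwise algebra. A cumulative proximal bridge does not. In our example, the same data are explained by a hidden mediator and by a measured confounder whose effect varies too rapidly to be learned.

# 5 Theoretical Results for Regime Estimation

The fit $\hat\eta$ need not depend on the regime being evaluated. We can therefore fit it once and let $\hat d$ maximize $\hat V(d)$ over a class $\mathcal D$, with $\phi_d\in\Phi$ for all $d\in\mathcal D$.

*Condition* 2. The class $\{I_d:d\in\mathcal D\}$ is a pointwise measurable VC class, and $Y_K$ is bounded. The outcome models have the form (4), with finite measures $\mu_j$ on bounded sets. The functions $h_{Kk}$ and $q_{0k}$ and their first two derivatives in $\eta$ are uniformly bounded.

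For $k=1,\dots,K+1$, let $\lambda_k(\cdot\mid O)$ be the law of the following random path $(\bar y_K,\bar a_K)$. It agrees with $X_k$, draws the remaining treatments by fair coins, and draws the remaining outcomes from the normalized $\mu_j$. Let $\lambda$ be the average of these $K+1$ laws, and put
$$\varrho(d,d')^2=\mathbb E\int|I_d-I_{d'}|\,d\lambda(\cdot\mid O).$$

**Theorem 5.1.** *Let $\mathcal P\subseteq\bigcup_{\mathcal O}\mathcal M_{\mathcal O}$ satisfy Conditions 1 and 2.*

*(a) Uniformly over $\mathcal P$, $\sup_{\mathcal D}V-V(\hat d)=O_p(n^{-1/2})$.*

*(b) Fix $P\in\mathcal P$. Suppose $d^*$ maximizes $V$, and $V(d_m)\to V(d^*)$ implies $\varrho(d_m,d^*)\to0$. Then $V(d^*)-V(\hat d)=o_p(n^{-1/2})$ and*
$$\sqrt n\{\hat V(\hat d)-V(d^*)\}\xrightarrow{d}\mathcal N(0,\mathbb E\psi_{d^*}^2).$$

*(c) Fix $P\in\mathcal P$, and let the regimes be indexed by $\theta$ in a bounded Euclidean set. Let $E_\delta$ be the set of paths on which $I_\theta\ne I_{\theta^*}$ for some $\|\theta-\theta^*\|\le\delta$. Suppose that*
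$$V(\theta^*)-V(\theta)\ge c\|\theta-\theta^*\|^2,\qquad\mathbb E\lambda(E_\delta\mid O)\le C\delta.$$
*Then $\|\hat\theta-\theta^*\|=O_p(n^{-1/3})$ and $V(\theta^*)-V(\hat\theta)=O_p(n^{-2/3})$.*

Theorem 5.1 of Gao et al. (2025) allows nonparametric fits, but needs every bridge to be consistently estimated. The theorem above concerns parametric fits and allows one wrong model at every stage. The argument for (c) is the usual one for cube-root rates (Kim & Pollard 1990).

# 6 Discussion

Hidden confounding does not reduce the attainable degree of multiple robustness, provided that treatment bridges are modelled one stage at a time and are applied to the instruments. With cumulative bridges alone, the $K+1$ models of Gao et al. (2025) are the limit.

The scope of these results should be kept in mind. The converses concern uniform consistency and guarantees that hold for all working models, and particular models may allow more. We have not weakened the conditions under which the influence function is known to be efficient. Theorem 4.2 takes the operator estimates $\hat R_k$ as given, and their optimal rates for continuous proxies remain to be studied.

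# Appendix: Proofs of the Main Results

We use two results from van der Vaart & Wellner (1996).

**(E1)** (Theorems 2.5.2 and 2.14.1.) Let $\mathcal F$ be pointwise measurable, with square-integrable envelope $G$ and
$$\sup_QN\{\epsilon\|G\|_{Q,2},\mathcal F,L_2(Q)\}\le(A/\epsilon)^v,\qquad0<\epsilon<1.$$
Then $\mathcal F$ is Donsker, and the mean of $\sup_{\mathcal F}|(\mathbb P_n-\mathbb E)f|$ is at most $C_{A,v}\|G\|_2/\sqrt n$. The covering bound holds for VC-subgraph classes (Theorem 2.6.7). It also holds for classes that are $G$-Lipschitz in a bounded Euclidean parameter.

**(E2)** (Theorem 3.2.5.) Suppose $M(\theta)-M(\theta^*)\le-c\|\theta-\theta^*\|^2$. Suppose the mean of
$$\sup_{\|\theta-\theta^*\|\le\delta}|(M_n-M)(\theta)-(M_n-M)(\theta^*)|$$
is at most $C(\delta/n)^{1/2}$. If $\hat\theta$ is consistent and $M_n(\hat\theta)\ge M_n(\theta^*)-O_p(n^{-2/3})$, then $\|\hat\theta-\theta^*\|=O_p(n^{-1/3})$.

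## A.1 Proofs for Section 3

*Proof of Lemma 3.1.* On $\{\bar A_{k-1}=\bar a_{k-1}\}$, the variable $f(S_k,a)-F_k(a)$ is a finite sum. Each term is a function of $X_k$, $\bar W_k$ and the future potential outcomes under one treatment sequence. Assumption 1 therefore gives
$$\mathbb E\{f(S_k,a)-F_k(a)\mid L_k,A_k,\bar Z_k\}=\Delta_a. \tag{11}$$
Both $g$ and $q$ are functions of $(L_k,A_k,\bar Z_k)$. Hence
$$B_k=\sum_a\mathbb E\big[\{g-I(A_k=a)q\}\{f(S_k,a)-F_k(a)\}\big]=\sum_a\mathbb E(D_a\Delta_a).$$

For (a), Equations (2) and (11) give $\mathbb E(\Delta_{A_k}\mid T_k)=0$. Completeness gives $\Delta_{A_k}=0$, and positivity gives $\Delta_0=\Delta_1=0$.

For (b), we have $\bar W_k\perp\!\!\!\perp(A_k,\bar Z_k)\mid L_k$. So $\mathbb E\{g-I(A_k=a)q\mid L_k,\bar W_k\}=D_a$, and (3) yields $\mathbb E(D_a\mid S_k)=0$. The same independence shows that the integrable function $v=D_{A_k}/\pi_k(A_k)$ satisfies
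$$\mathbb E\{I(A_k=a)v\mid S_k\}=\mathbb E(D_a\mid S_k)=0,\qquad a=0,1.$$
Thus $\mathbb E(v\mid S_k,A_k)=0$. Completeness and positivity give $D_0=D_1=0$. ∎

*Proof of Theorem 3.1.* Shift the index in the first term of each $B_k$. Using $f_{K+1}^+=F_{K+1}^+$, we obtain
$$\sum_{k>i}B_k=\mathbb E\Big\{\sum_{k=i}^Kg_k(f_{k+1}^+-F_{k+1}^+)-\sum_{k=i+1}^Kg_k(f_k-F_k)\Big\}.$$
By (1), the counterfactual terms cancel for $k>i$, which gives (7). The last assertion follows from Lemma 3.1. ∎

*Proof of Corollary 3.1.* At $k=K$, Equation (5) coincides with (2). Suppose $h_{k+1}^\phi$ is an outcome bridge. By Lemma 3.1(a) and (11) at stage $k+1$,
$$\mathbb E(h_{k+1}^{\phi+}-F_{k+1}^+\mid T_k)=0,$$
because $T_k$ is a function of $(L_{k+1},\bar Z_{k+1})$. Together with (5) and (1), this gives (2) at stage $k$. The first assertion follows by backward induction.

For the second, apply Theorem 3.1 with $i=0$ and $g_0=1$. Take $(g_k,f_k)=(q_k,0)$ for $1\le k\le j$, and $(g_k,f_k)=(0,h_k^\phi)$ for $k>j$. ∎

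## A.2 Proof of Theorem 4.1

**Step 1: the limits.** Fix $P\in\mathcal M_{\mathcal O}$. Suppose the model $q_{ik}$ is correct. By (3), its correct parameter solves the population version of (8). By Condition 1.2, that parameter is $\gamma_{ik}^*$. So $q_{ik}^*$ is a bridge for $q_{i,k-1}^*$.

We show by backward induction over $i\in\mathcal O$ that $\beta_i^*$ is the correct value of $\beta_i$. Fix a component $r$ of (9). Apply Theorem 3.1 with payoff $\phi_{ir}$, with $g_k$ the $r$th component of $q_{ik}^*$, and with $f_k=h_k^{\phi_{ir}}(\beta_k^*)$. For $k>i$ there are two cases:

- if $k\in\mathcal O$, Lemma 3.1(a) applies by the induction hypothesis;
- if $k\notin\mathcal O$, Lemma 3.1(b) applies by the preceding paragraph.

Thus every $B_k$ vanishes. With the later parameters at their limits, the population version of this component is
$$\mathbb E\big[m_{ir}\{F_i-h_i^{\phi_{ir}}(\beta_i)\}\big].$$
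By (2), it vanishes at the correct value of $\beta_i$, for every $r$. Condition 1.2 identifies that value with $\beta_i^*$, completing the induction.

The same argument with $i=0$ and payoff $\phi_d$ gives $\mathbb E\varphi_d(\eta^*)=V(d)$. Hence $\mathbb E\psi_d=0$.

**Step 2: the expansion.** All orders below are uniform over $\mathcal P$. By (E1),
$$z_n:=\sup_\eta\|(\mathbb P_n-\mathbb E)\Psi(\eta)\|=O_p(n^{-1/2}).$$
The block $\hat\eta_b$ minimizes $\|\mathbb P_n\Psi_b(\cdot,\hat\eta_{<b})\|$, and $\mathbb E\Psi$ is Lipschitz. Comparing $\hat\eta_b$ with $\eta_b^*$ gives
$$c\|\hat\eta_b-\eta_b^*\|\le\|\mathbb E\Psi_b(\hat\eta_b,\eta_{<b}^*)\|\le2z_n+C\|\hat\eta_{<b}-\eta_{<b}^*\|.$$
By induction, $\hat\eta-\eta^*=O_p(n^{-1/2})$. Consequently $\mathbb P_n\partial_\eta\Psi(\hat\eta)=J+O_p(n^{-1/2})$.

The matrix $J$ is bounded and block triangular. By Condition 1.2, its diagonal blocks are square with singular values at least $c$. So $J^{-1}$ is uniformly bounded. With probability tending to one, each $\hat\eta_b$ is interior and its empirical Jacobian is invertible. The first-order condition for minimizing the squared norm then gives $\mathbb P_n\Psi(\hat\eta)=0$.

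Second-order Taylor expansions yield
$$\hat\eta-\eta^*=-J^{-1}\mathbb P_n\Psi(\eta^*)+O_p(n^{-1}),$$
$$\hat V(d)=\mathbb P_n\varphi_d(\eta^*)+\mathbb E\{\partial_\eta\varphi_d(\eta^*)\}(\hat\eta-\eta^*)+O_p(n^{-1}). \tag{12}$$
This proves (a).

The third absolute moments of $\psi_d$ are uniformly bounded. The Berry–Esseen theorem therefore gives uniform normality, and $\mathbb P_n\psi_d^2-\mathbb E\psi_d^2=o_p(1)$ uniformly. The plug-in version of $\psi_d$ differs from $\psi_d$ by $O_p(n^{-1/2})$ in $L_2(\mathbb P_n)$. This proves (b).

**Step 3: the intersection model.** Under the hypotheses of (c), Step 1 with $\mathcal O=\{1,\dots,K\}$ shows that every $\beta_k^*$ is correct. It also shows that $q_{01}^*,\dots,q_{0K}^*$ are cumulative bridges. By Theorem 3.1,
$$\mathbb E\varphi_d(\gamma,\beta^*)=\mathbb E\varphi_d(\gamma^*,\beta)=V(d)\quad\text{for all }\gamma,\beta.$$
Hence $\mathbb E\,\partial_\eta\varphi_d(\eta^*)=0$, which proves (c). ∎

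## A.3 Proof of Theorem 4.2

Write $\epsilon_k=e_k(\hat h_k)$. For $g\in\mathbb B_i$, put $g_i=g$ and $g_k=\hat R_kg_{k-1}$. Then $\|g_k\|\le\Lambda^{k-i}$.

By Lemma 3.1(b), $B_k(g_{k-1},R_kg_{k-1},\hat h_k)=0$. Subtracting this from $B_k(g_{k-1},g_k,\hat h_k)$ gives
$$|B_k(g_{k-1},g_k,\hat h_k)|=\big|\mathbb E\big[\{(R_k-\hat R_k)g_{k-1}\}(\hat h_k-F_k)\big]\big|\le C\delta_k\epsilon_k. \tag{13}$$
By (7) and (13), for every $f\in\mathcal H_i$,
$$|Q_i(f)-e_i(f)|\le C\kappa_n+C\sum_{k>i}\delta_k\epsilon_k.$$
Since $\hat h_i$ minimizes $Q_i$,
$$\epsilon_i\le\alpha_i+2C\kappa_n+2C\sum_{k>i}\delta_k\epsilon_k.$$
Multiply by $\delta_i$, and use $\delta_i\le2\Lambda$ in the last term. Backward induction gives
$$\sum_k\delta_k\epsilon_k\le C'\sum_k\delta_k(\alpha_k+\kappa_n).$$
The first bound of the theorem now follows from (7) and (13) with $i=0$. The second follows because $|(\mathbb P_n-\mathbb E)\hat\varphi|\le C\kappa_n$. ∎

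## A.4 Proof of Theorem 4.3 and Corollary 4.1

Write $\sigma_k=2A_k-1$ and $s_k=2a_k-1$. A *sign* is a $\{-1,1\}$-valued variable, so its law is determined by its mean. All laws below are generated by structural equations with independent noise, and variables that are not mentioned are constant. The laws share the following features.

- For $k\notin\{t,l\}$, $A_k$ is a fair coin independent of the past.
- There is a sign $Y$ such that $Y_k=0$ for $k<l$ and $Y_k=Y$ for $k\ge l$. Let $\iota$ indicate that an outcome path has this form, and write $y=y_l$.
- A uniform variable $C$ on $[0,1]$, independent of the past, is a component of $U_{t-1}$, $W_t$ and $Z_t$.
- If $t<l$, a second such variable $C'$ is a component of $U_{l-1}$, $W_l$ and $Z_l$. In that case there are also signs $W$ and $Z$, which are components of $W_{t+1}$ and $Z_{t+1}$ respectively.

Split $[0,1]$ into $M$ equal cells. For $\omega\in\{-1,1\}^M$, let $\xi_\omega$ equal $\omega_m$ on the left half of cell $m$ and $-\omega_m$ on its right half. Put $\xi=\xi_\omega(C)$ and $\zeta=\xi_{\omega'}(C')$. Both have mean zero. The class $\mathcal P_{tl}$ consists of one law $P_1$ and the laws $P_{\omega\omega'}$, for all $M,\omega,\omega'$.

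**Step 1: the laws when $t<l$.** Under $P_{\omega\omega'}$, the signs are generated in turn, with the following means given the past:
$$\sigma_t,\ Z,\ W:\ \xi/2;\qquad\sigma_l:\ \zeta I(Z=\sigma_t)/2;\qquad Y:\ \zeta/2.$$
Treatments have no effect on $Y$, so $V(d)=0$.

Averaging over independent fair signs $\xi$ and $\zeta$ gives the mass function
$$p(\sigma_t,z,w,\sigma_l,y)=\frac1{32}\Big\{1+\frac{\sigma_tz+\sigma_tw+zw}4\Big\}\Big\{1+\frac{\sigma_ly\,I(z=\sigma_t)}4\Big\}. \tag{14}$$

Under $P_1$, all treatments are fair coins, and $C,C'$ affect nothing. A hidden sign $U$, which is a component of $U_t$, has mean $\sigma_t/2$. Given $U=u$, the sign $Z$ has mean $u/2$. Independently of $Z$, the pair $(W,Y)$ has mass function
$$\frac14\Big\{1+\frac{uw}2+\frac{u\,\sigma_ly\,(5\sigma_t+2w)}{16}\Big\}. \tag{15}$$
This is positive because $7/16<1/2$. Its $W$-margin is $(1+uw/2)/2$, so $W$ can be generated before $A_l$.

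To compute the observed law, use
$$\sum_u(1+u\sigma_t/2)(1+uz/2)=2(1+\sigma_tz/4),\qquad\sum_uu(1+u\sigma_t/2)(1+uz/2)=\sigma_t+z.$$
The mass function under $P_1$ is therefore
$$\frac1{32}\Big\{1+\frac{\sigma_tz+\sigma_tw+zw}4+\frac{(\sigma_t+z)\,\sigma_ly\,(5\sigma_t+2w)}{32}\Big\}.$$
The last term is zero when $z=-\sigma_t$, and equals $\sigma_ly(5+2\sigma_tw)/16$ when $z=\sigma_t$. In both cases the expression equals (14).

By (15), $\mathbb E(Y\mid U,\sigma_t,\sigma_l)=5U\sigma_t\sigma_l/16$. Hence $V(d)=5/32$ under $P_1$.

**Step 2: the assumptions when $t<l$.** Under $P_{\omega\omega'}$, condition on $L_k$. The remaining randomness in $(A_k,\bar Z_k)$ is then independent of that in $\bar W_k$ and the future potential outcomes. This is Assumption 1. Completeness is immediate, because $\bar U_{k-1}$ is a function of each proxy history.

Under $P_1$, treatments are independent coins and $Z$ depends only on $U$, so Assumption 1 holds again. By (14), $W$ and $Z$ are dependent in every stratum of $(X_k,A_k)$ with $k>t$. They are independent given $U$ within such a stratum. Each of them is therefore dependent on $U$, which for binary variables is completeness. For $k\le t$, completeness is immediate. Under all the laws, $\pi_k\ge1/4$.

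**Step 3: the working models when $t<l$.** With counting measures $\mu_j$, take
$$q_k=\begin{cases}2^k,&k\le t,\\2^k\{1+\gamma_k(1-4\sigma_tZ)/3\},&k>t,\end{cases}\qquad h_{Kk}=\begin{cases}\iota\,(1+\beta_ks_ly)/2,&k\le t,\\\iota\,(1+\beta_ks_ts_lWy)/2,&t<k\le l,\\\iota,&k>l.\end{cases}$$

Under $P_1$, all these models are correct. The values are $\gamma_k=0$, $\beta_k=5/32$ for $k\le t$, and $\beta_k=5/8$ for $t<k\le l$. This follows from $\mathbb E(W\mid U)=U/2$ and $\mathbb E(U\mid\sigma_t)=\sigma_t/2$.

Under $P_{\omega\omega'}$, the outcome bridge is $\iota/2$ for $k<l$, it is $\iota(1+\zeta y/2)/2$ for $k=l$, and it is $\iota$ for $k>l$. Thus only the stage-$l$ outcome model fails. A chain of cumulative bridges is
$$q_k=2^k\ \ (k<t),\qquad q_t=2^t\cdot\tfrac43(1-\sigma_t\xi/2),\qquad q_k=2^k\cdot\tfrac43(1-\sigma_tZ)\ \ (k>t).$$
To verify this, note first that $q_t=2^{t-1}/\pi_t(A_t)$. For $k>t$, $q_k$ vanishes unless $Z=-\sigma_t$. On that event $A_k$ is a fair coin, even when $k=l$. Hence
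$$\mathbb E\{I(A_k=a)q_k\mid S_k,Z\}=q_k/2.$$
This equals $q_{k-1}$ for $k>t+1$. For $k=t+1$, we have $\mathbb E(q_{t+1}/2\mid S_{t+1})=q_t$. So only the stage-$t$ treatment model fails, and $\gamma_k=1$ for $k>t$.

Fit $\gamma_k$ with the instrument $\sigma_tW$. Fit $\beta_k$ with payoff $\phi_d$, taking $m_k=1$ for $k\le t$ and $m_k=Z$ for $t<k\le l$. These equations involve only the discrete variables, whose law is the same throughout $\mathcal P_{tl}$. Each is affine in its own parameter. By (14), the slopes are $-2^k/4$, $-2^{-k}$ and $-2^{-k}/4$, respectively. Condition 1 therefore holds with sufficiently large compact parameter intervals.

**Step 4: the case $t=l$.** Under $P_{\omega\omega'}$, let $\sigma_t$ have mean $\xi/2$ and let $Y=\xi$. Then $V(d)=0$. Under $P_1$, let $\sigma_t$ be fair and let $Y$ have mean $\sigma_t/2$. Then $V(d)=1/2$. In both cases, after averaging over $\xi$, the pair $(\sigma_t,Y)$ has mass function $(1+\sigma_ty)/4-\sigma_ty/8$, that is, $(1+\sigma_ty/2)/4$. There is no hidden variable, so the assumptions hold.

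Use the outcome models of Step 3. They are correct under $P_1$ with $\beta_k=1/2$. Under $P_{\omega\omega'}$ they are correct for $k\ne t$, with $\beta_k=0$, while the stage-$t$ bridge is $\iota\,I(y=\xi)$. For the treatment models, take $q_k=2^k$ for $k\le t$ and
$$q_k=2^k\{1+\gamma_k(1-2\sigma_tY_t)/3\},\qquad k>t.$$
Here $\gamma_k=0$ under $P_1$. Under $P_{\omega\omega'}$ we have $\gamma_k=1$, because $Y_t=\xi$ makes this function equal to $2^{k-1}/\pi_t(A_t)$. The instrument $\sigma_tY_t$ gives slope $-2^k/2$, so Condition 1 holds as before.

For stagewise models, take $q_{ik}=2q_{i,k-1}$, with no parameters. These are correct for every $k\ne t$, since $A_k$ is then a fair coin. The slopes in (9) are unchanged. This completes (a) and (b).

**Step 5: the lower bound.** Draw $\omega$ and $\omega'$ uniformly. Suppose no two of $C_1,\dots,C_n$ share a cell, and no two of $C_1',\dots,C_n'$ do. Given these covariates, the signs $\xi_i,\zeta_i$ are then independent and fair. The remaining data therefore have the same conditional law as under $P_1^n$.

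The excluded event has probability at most $n^2/M$. So the total variation distance between $P_1^n$ and the mixture of the $P_{\omega\omega'}^n$ is at most $n^2/M$.

Under $P_1$ we have $V(d)\ge5/32$, so the error of $\tilde V$ is at least $5/64$ on $\{\tilde V\le5/64\}$. Under each $P_{\omega\omega'}$ we have $V(d)=0$, so the error is at least $5/64$ on the complement. The probability of the first event under $P_1^n$ and that of the second under the mixture sum to at least $1-n^2/M$. Letting $M\to\infty$ proves (c). ∎

*Proof of Corollary 4.1.* Sufficiency follows from Theorem 4.1. For part 2, take $q_{ik}\equiv0$ for $1\le i<k$ and $\mathcal O=\{j+1,\dots,K\}$.

For necessity in part 1, apply Theorem 4.3 with $t=l$ equal to a stage from which both models are missing. For part 2, suppose the configuration is not of the stated form. Let $t$ be the first stage whose treatment model is missing, and let $l$ be the last stage whose outcome model is missing. Both exist, since otherwise $j=K$ or $j=0$ would work. Also $t\le l$, since otherwise $j=t-1$ would work. Every model in the configuration is correct on $\mathcal P_{tl}$, so Theorem 4.3 applies. ∎

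## A.5 Proof of Theorem 5.1

By (4), (10) and Condition 2, $\varphi_d$ and its first two derivatives are uniformly bounded. For $j=0,1$ they also satisfy
$$\|\partial_\eta^j(\varphi_d-\varphi_{d'})\|\le C\int|I_d-I_{d'}|\,d\lambda(\cdot\mid O). \tag{16}$$
By Jensen's inequality, for every law $Q$ the $L_2(Q)$ norm of the left side is at most $C\|I_d-I_{d'}\|_{Q\lambda,2}$. The classes $\{\varphi_d(\eta^*)\}$ and $\{\partial_\eta\varphi_d(\eta^*)\}$ therefore inherit the polynomial covering numbers of $\{I_d\}$.

By (E1), the expansion (12) is uniform in $d$. Thus, uniformly over $\mathcal P$,
$$\sup_d|\hat V(d)-V(d)-\mathbb P_n\psi_d|=O_p(n^{-1}),\qquad\sup_d|\mathbb P_n\psi_d|=O_p(n^{-1/2}). \tag{17}$$
The regret is at most $2\sup_d|\hat V(d)-V(d)|$, which proves (a). If $d^*$ is a maximizer of $V$, (17) also gives
$$0\le V(d^*)-V(\hat d)\le\mathbb P_n(\psi_{\hat d}-\psi_{d^*})+O_p(n^{-1}). \tag{18}$$

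For (b), part (a) and the separation hypothesis give $\varrho(\hat d,d^*)\to0$ in probability. The class $\{\psi_d\}$ is Donsker, and (16) gives $\|\psi_d-\psi_{d^*}\|_2\le C\varrho(d,d^*)$. So the right side of (18) is $o_p(n^{-1/2})$. By (17),
$$\hat V(\hat d)-V(d^*)=\mathbb P_n\psi_{d^*}+o_p(n^{-1/2}),$$
and the central limit theorem completes (b).

For (c), the class $\{I_\theta-I_{\theta^*}:\|\theta-\theta^*\|\le\delta\}$ is VC-subgraph, with envelope the indicator of $E_\delta$. By (16), the corresponding differences $\varphi_\theta-\varphi_{\theta^*}$ have polynomial covering numbers relative to the envelope $C\lambda(E_\delta\mid O)^{1/2}$. This envelope has $L_2$ norm $O(\delta^{1/2})$. Also $\|\mathbb E\,\partial_\eta(\varphi_\theta-\varphi_{\theta^*})\|\le C\delta$.

By (E1), the mean of
$$\sup_{\|\theta-\theta^*\|\le\delta}|\mathbb P_n(\psi_\theta-\psi_{\theta^*})|$$
is therefore at most $C(\delta/n)^{1/2}$. The estimator $\hat\theta$ is consistent by (a). By (17), it maximizes $M_n=V+\mathbb P_n\psi$ up to $O_p(n^{-1})$. Hence (E2) gives $\|\hat\theta-\theta^*\|=O_p(n^{-1/3})$. Applying the last supremum bound in (18), with $\delta$ of order $n^{-1/3}$, gives the regret rate. ∎
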